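\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wc}{W_{\mathrm{conv}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title{Optimal transference from fully-connected networks to convolutional networks with small filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Voigtlaender showed that approximation rates of fully-connected networks carry over to convolutional networks with periodic filters as large as the input. We prove such a transference principle for small filters, with periodic boundary conditions and with zero padding, and we determine its cost. A network with $L$ layers can be transferred to depth $\max\{\Delta,L+r-1\}$, where $r$ and $\Delta$ are the radius and the diameter of the pixel graph (with zero padding, we assume $L\ge3$ or $\Delta\geq r+2$). This depth is optimal: we construct a Lipschitz function for which the first $r-1$ convolutional layers contribute nothing to the approximation rate. In the periodic case we also determine the number of weights up to an absolute constant, for every finite group and every symmetric generating filter support. It is linear in the input size for images, while one-dimensional signals require an additional logarithmic factor.
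\end{abstract}

\maketitle

\section{Introduction}

Most of the approximation theory of deep learning concerns fully-connected neural networks (FNNs), whereas images and signals are commonly processed by convolutional neural networks (CNNs). The transference principle of Petersen and Voigtlaender \cite[Theorem 4.1]{PV20} links the two. It turns an FNN with $L$ layers and $W$ weights into a CNN with $L$ layers and at most $2W$ weights, whose output at one pixel is the output of the FNN.

The first layer of that CNN uses filters covering the whole input, and all of its convolutions are periodic. In practice, filters are small, typically $3\times3$, and the boundary is often padded with zeros. We extend the transference principle to these networks and prove matching lower bounds.

\subsection{Our contribution}

We first describe the results for $n\times n$ images with $C_0$ input channels, $3\times3$ filters, and the ReLU activation function.

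\subsubsection*{The cost of small filters}
No neuron sees the whole image before layer $r=\lfloor n/2\rfloor$. One can spend $r-1$ layers on collecting the input and only then evaluate the FNN. This looks wasteful, since those layers are nonlinear and could do part of the computation. The main question is therefore whether the depth must be about $L+r$, or whether about $\max\{L,r\}$ layers suffice.

\begin{theorem}\label{thm:intro}
Let $n\geq5$, $r=\lfloor n/2\rfloor$ and $\Omega=[-1,1]^{C_0\times n\times n}$. Let $\Phi$ be an FNN with $L\geq2$ layers and $W$ weights.
\begin{enumerate}
\item There is a periodic $3\times3$ CNN with $L+r-1$ layers and at most $2W+30\,C_0n^2$ weights whose output at one pixel equals the output of $\Phi$.
\item If the output of $\Phi$ is a stack of $n\times n$ images, there is a zero-padded $3\times3$ CNN with $\max\{n-1,L+r-1\}$ layers and at most $c_n(W+C_0)$ weights that agrees with $\Phi$ on $\Omega$.
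\item Both depths are optimal. There is a Lipschitz function $f$ whose best uniform approximation on $\Omega$ by FNNs with $L$ layers and $K$ neurons has error of order $K^{-(r+2)(L-1)}$. The best approximation of $f$ at all pixels by $3\times3$ CNNs with $D$ layers and $K$ channels has error of order $K^{-(r+2)(D-r)}$. Here $D\geq r+1$ in the periodic case and $D\geq n-1$ with zero padding. For smaller $D$, the error does not tend to zero.
\end{enumerate}
\end{theorem}

\subsubsection*{General groups}
Let the filters be supported in a symmetric generating set $S\ni1$ of a finite group $\Gr$, and let $r$ be the least integer with $S^r=\Gr$. For $W\geq C_0|\Gr|$, we show that the worst-case number of CNN weights is, up to an absolute constant,
\[
 W+C_0\sum_{j=0}^{r-1}\frac{|\Gr|}{|S^j|}.
\]
The upper bound is attained at the optimal depth, and the lower bound holds at every depth (Theorem~\ref{thm:main} and Proposition~\ref{prop:weights}). For images the sum is of order $|\Gr|$. For cyclic signals and filters of length three it is of order $|\Gr|\log|\Gr|$, so that no analogue of the bound $2W$ exists there. The case $S=\Gr$ recovers the depth and weight bounds of \cite[Theorem 4.1]{PV20}.

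\subsubsection*{The proof idea}
For the upper bound, we store shifted copies of the input in separate channels. With $j$ layers left, it suffices to keep a roughly $j$-separated set of shifts, and a correction of total size $2|\Gr|$ makes this possible without any extra layer.

For the depth bound, let $f$ depend only on the sum of all inputs, and let it oscillate rapidly in very thin slabs. A neuron in one of the first $r-1$ layers ignores some pixel. For this neuron, a short segment crossing a slab is indistinguishable from a segment parallel to the slab, and most such segments contain none of its kinks. On a typical crossing segment the first $r-1$ layers are therefore affine, and the remaining layers have to produce all oscillations.

\subsection{Related work}

The closest result is \cite{PV20}, from which we take the model and the idea of replacing each neuron by a channel. Kumagai and Sannai \cite{KS} extend that conversion to more general group actions, again without restricting the filters. Rates for other equivariant architectures are obtained in \cite{SHLSD}.

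He, Li and Xu \cite{HLX} decompose a large kernel into $3\times3$ kernels by storing $(2t+1)^2$ shifts of the input in layer $t$. They use this to simulate scalar ReLU networks with one hidden layer, by $\lfloor n/2\rfloor$ convolutional layers and a fully-connected read-out. Storing shifts is also our starting point. Their scheme takes order $n^3$ channels; in the periodic case we reduce this to the optimal order $n^2$. Zhou \cite{Zhou} and Oono and Suzuki \cite{OS} simulate FNNs by one-dimensional CNNs with small filters, at a depth that grows with the size of the FNN. Li, Lin and Shen \cite{LLS} prove universality of periodic CNNs with small filters, two channels and unbounded depth.

Hwang and Kang \cite{HK} prove that zero-padded CNNs are universal for all continuous tensor-to-tensor maps. They show that the least depth for universality on signals of length $n\geq4$, with filters of length three, is $n-1$. We use their observation that zero padding reveals the position of a pixel. Our theorem transfers the size and depth of an arbitrary FNN, and hence its approximation rates.

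Passing a signal through an activation function by linearisation is a standard device \cite{KL}; see \cite{Stier} for a recent use in CNNs. Sawtooth functions and the counting of pieces are due to Telgarsky \cite{Tel}. The exponent $\lfloor L/2\rfloor$ for weights and the comparison of spline activations appear in \cite{GKNV}. We know of no earlier result showing that the radius has to be \emph{added} to the depth of a deep FNN, nor of an earlier determination of the number of weights.

\subsection{Pooling}

Global average pooling at the output is covered by our results. If the target is translation invariant and $p\geq1$, averaging the output of the periodic CNN over all pixels does not increase the $L^p$ error per pixel, by Minkowski's inequality. The proof of the depth bound does not use weight sharing. It applies to strides, dilations and linear pooling as well, with $r$ the first layer in which a neuron sees all pixels. We do not prove a transference theorem for pooling between the layers.

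\subsection*{Structure of the paper}
Sections~\ref{sec:fnn} and~\ref{sec:cnn} fix the two network models. Section~\ref{sec:rates} contains the transference theorems, the lower bounds, and the consequences for approximation rates.

\section{Fully-connected neural networks}\label{sec:fnn}

Let $X$ be a finite set of at least two \emph{pixels}, and write $[k]=\{1,\dots,k\}$. Inputs lie in $\R^{[C_0]\times X}\cong\R^m$, where $m:=C_0|X|$. For an affine map $V$, let $\|V\|_0$ be the number of non-zero entries of its matrix and its bias.

\begin{definition}
An \emph{FNN with $L$ layers} is a tuple $\Phi=(V_1,\dots,V_L)$ of affine maps $V_\ell:\R^{N_{\ell-1}}\to\R^{N_\ell}$ with $N_0=m$. For a measurable activation function $\varrho:\R\to\R$, applied componentwise, its \emph{realisation} is
\[
R_\varrho(\Phi)=V_L\circ\varrho\circ V_{L-1}\circ\dots\circ\varrho\circ V_1.
\]
It has $W(\Phi)=\sum_\ell\|V_\ell\|_0$ \emph{weights} and $N(\Phi)=\sum_{\ell=0}^LN_\ell$ \emph{neurons}. The \emph{fan-in} of a neuron is the number of non-zero entries in its row of the matrix.

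We call $\Phi$ \emph{$r$-blind} if every neuron in a hidden layer $\ell<r$, viewed as a function on $\R^m$, is independent of at least one input coordinate.
\end{definition}

For a vector-valued map $F$ and $p\in(0,\infty]$, we let $\|F\|_{L^p(\Omega)}$ be the $L^p$ (quasi-)norm of $x\mapsto\|F(x)\|_{\ell^p}$. The ReLU is $t\mapsto t_+=\max\{t,0\}$.

\section{Convolutional neural networks with small filters}\label{sec:cnn}

We work in two settings.
\begin{itemize}
\item \emph{Periodic:} $X=\Gr$ is a finite group, and $S=S^{-1}$ is a generating set with $1\in S$.
\item \emph{Zero-padded:} $X=[n_1]\times\dots\times[n_d]$ is a box in the group $\Z^d$, and $S=\{-\sigma,\dots,\sigma\}^d$ with $\sigma\geq1$.
\end{itemize}
In both, a filter $a$ acts on $x\in\R^X$ by $(x*a)(g)=\sum_{u\in X}x(u)\,a(u^{-1}g)$ for $g\in X$. We write $\delta_u$ for the Dirac filter at $u$.

\begin{definition}
A \emph{local layer} is a map $T:\R^{[C]\times X}\to\R^{[C']\times X}$ of the form
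\[
 (Tx)_j=b_j+\sum_{k}\sum_{i=1}^{C}A_{j,(k,i)}\;x_i*a_k ,
\]
with $b_j\in\R$ and finitely many filters $a_k$ supported in $S$. Its number of weights is the least possible total number of non-zero entries of $b$, $A$ and the $a_k$.

A \emph{local CNN} is a tuple $\Psi=(T_1,\dots,T_D)$ of composable local layers, and $R_\varrho(\Psi)$ is defined as for FNNs. We denote its total number of weights by $\Wc(\Psi)$ and its total number of channels by $C(\Psi)$.
\end{definition}

For $S=\Gr$ this is the model of \cite{PV20}. Our constructions use only Dirac filters. These cost at most $|S|$ weights per layer, and never more than the number of non-zero entries of $A$.

Let $\dist(g,u)$ be the least $t$ with $g^{-1}u\in S^t$, where $S^0=\{1\}$. The \emph{radius} and the \emph{diameter} are
\[
 r=\min_{g\in X}\max_{u\in X}\dist(g,u),\qquad \Delta=\max_{g,u\in X}\dist(g,u).
\]
In the zero-padded setting, $r=\lceil\lfloor n/2\rfloor/\sigma\rceil$ and $\Delta=\lceil(n-1)/\sigma\rceil$, where $n=\max_in_i$. In the periodic setting $r=\Delta$, and we put
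\[
 \kappa:=\sum_{j=0}^{r-1}\frac1{|S^j|}.
\]

\begin{remark}\label{rem:asFNN}
The value of a channel of layer $t$ at a pixel $g$ depends only on pixels within distance $t$ of $g$. Each entry of $A$ or $b$ contributes to at most $|X||S|$ entries of the affine map $T$. Hence a local CNN $\Psi$ is an $r$-blind FNN of the same depth, with $|X|\,C(\Psi)$ neurons and at most $|X||S|\,\Wc(\Psi)$ weights.
\end{remark}

Write $(F)_g$ for the output of a map $F$ at the pixel $g$. In the periodic setting, $\Gr$ acts on each channel by $(g\cdot x)(u)=x(g^{-1}u)$, and $F$ is \emph{equivariant} if it commutes with this action. Realisations of periodic CNNs are equivariant. An equivariant map satisfies $(F)_g(x)=(F)_1(g^{-1}\cdot x)$. So, as in \cite[Section 4.1]{PV20}, for equivariant $F,F'$ and $\Gr$-invariant $\Omega$,
\begin{equation}\label{eq:norm}
 \|F-F'\|_{L^p(\Omega)}=|\Gr|^{1/p}\,\|(F)_1-(F')_1\|_{L^p(\Omega)}.
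\end{equation}

\section{Approximation rates of convolutional networks with small filters}\label{sec:rates}

\subsection{The transference principle}

This subsection concerns the periodic setting. The first lemma decides which shifts of the input are stored in which layer.

\begin{lemma}\label{lem:schedule}
There are sets $U_0=\{1\},U_1,\dots,U_r=\Gr$ with $U_t\subset U_{t-1}S$ for all $t\in[r]$ and $\sum_{t=1}^r|U_t|\leq8|\Gr|\kappa$.
\end{lemma}

\begin{proof}
Put $R_0=0$ and $R_i=2^{i-1}$ for $i\geq1$. Let $Z_i\subset\Gr$ be maximal such that the balls $gS^{R_i}$, $g\in Z_i$, are pairwise disjoint. Then $Z_0=\Gr$ and $|Z_i|\leq|\Gr|/|S^{R_i}|$. By maximality, every point is within distance $2R_i$ of $Z_i$.

At time $0$, place a walker on each element of $\Gr$. In one time step, a walker moves by an element of $S$, which includes waiting. Phase $i=0,1,\dots$ starts at time $2^{i+1}-2$ with all walkers in $Z_i$, and lasts $2^{i+1}=2R_{i+1}$ steps. During it, all walkers that start at the same point follow a common walk into $Z_{i+1}$.

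Let $P_j$ be the set occupied at time $j$. In phase $i$ we have $|P_j|\leq|Z_i|$. If a phase $i\geq1$ starts at a time at most $r-1$, then $R_i\leq r-1$. The intervals $(R_i/2,R_i]$ are disjoint and contain at least $R_i/2$ integers each. Therefore
\[
 \sum_{j=0}^{r-1}|P_j|\leq2|\Gr|+\sum_{\substack{i\geq1\\R_i\leq r-1}}\frac{4R_i|\Gr|}{|S^{R_i}|}
 \leq2|\Gr|+8|\Gr|\sum_{j=1}^{r-1}\frac1{|S^j|}.
\]

We now make all walkers arrive at $1$ at time $r$. The \emph{slack} of a walker at position $g$ and time $j$ is $r-j-\dist(1,g)$. It is non-negative at time $0$, non-positive at time $r$, and decreases by $0$, $1$ or $2$ in each step. Thus, at the first time at which it is at most $1$, it equals $0$ or $1$. From that time on, we redirect the walker along a shortest path to $1$, where it then waits.

Let $U_{r-j}$ be the set occupied at time $j$ after this change. Then $U_r=\Gr$, $U_0=\{1\}$ and $U_t\subset U_{t-1}S$. For $j<r$,
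\[
 U_{r-j}\subset P_j\cup\{g:\dist(1,g)\in\{r-j-1,r-j\}\}.
\]
Each $g$ lies in the last set for at most two values of $j$. Hence $\sum_{t=1}^r|U_t|\leq4|\Gr|+8|\Gr|(\kappa-1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p\in(0,\infty]$ and $\eps\geq0$, and let $\Omega\subset\R^{[C_0]\times\Gr}$ be measurable and $\Gr$-invariant. Assume one of the following:
\begin{enumerate}
\item[(a)] $\varrho$ is the ReLU and $\eta=0$;
\item[(b)] $\varrho$ is continuous and has a non-zero derivative at some point, $\Omega$ is bounded, and $\eta>0$.
\end{enumerate}
Let $F:\R^{[C_0]\times\Gr}\to\R^{[N]\times\Gr}$ be measurable and equivariant. Let $\Phi$ be an FNN with layer sizes $(m,N_1,\dots,N_{L-1},N)$ and $\|(F)_1-R_\varrho(\Phi)\|_{L^p(\Omega)}\leq\eps$.

Then there is a local CNN $\Psi$ with $L+r-1$ layers such that
\[
 \|F-R_\varrho(\Psi)\|_{L^p(\Omega)}\leq|\Gr|^{1/p}\eps+\eta
 \qquad\text{and}\qquad
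 \Wc(\Psi)\leq2\,W(\Phi)+24\,m\kappa .
\]
Its channel counts are $(C_0,C_1,\dots,C_{r-1},N_1,\dots,N_{L-1},N)$, with $C_1+\dots+C_{r-1}\leq16\,m\kappa$. In case \textup{(a)}, we have $(R_\varrho(\Psi))_1=R_\varrho(\Phi)$ everywhere.
\end{theorem}

\begin{rem*}
1) For $\Gr=(\Z/n\Z)^d$ with $d\geq2$ and $S=\{-1,0,1\}^d$, we have $\kappa\leq\sum_{j\geq0}(2j+1)^{-2}=\pi^2/8$. Thus $24\kappa<30$.

2) For $S=\Gr$ we have $r=1$. The proof then uses no assumption on $\varrho$, and it gives $\Wc(\Psi)\leq2W(\Phi)$ with $\eta=0$, as in \cite{PV20}.

3) For $r\geq2$, continuity and monotonicity of a non-constant $\varrho$ do not suffice. Let $\varrho$ be the Cantor function, extended by constants. There is $\theta>0$ such that $\varrho$ is constant on a subinterval of relative length $\theta$ of every interval. Apply this successively to the neurons of the first layer. A CNN with at least two layers and $W$ weights is then constant on a part of relative length $\theta^{|\Gr|W}$ of any segment. With $W$ bounded, it cannot approximate $x\mapsto\sum_gx(g)$ arbitrarily well.
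\end{rem*}

\begin{proof}
Take $U_t$ from Lemma~\ref{lem:schedule}. For each $t\in[r]$ and $u\in U_t$, fix a factorisation $u=u's$ with $u'\in U_{t-1}$ and $s\in S$. Put $x_{i,u}:=x_i*\delta_u$. Then $x_{i,u}=x_{i,u'}*\delta_s$ and $x_{i,u}(1)=x_i(u^{-1})$. Write $\Phi=(V_1,\dots,V_L)$ and
\[
 (V_1x)_j=b_j+\sum_{i\in[C_0]}\sum_{u\in\Gr}v_{j,i,u}\,x_i(u^{-1}).
\]

\emph{Case (a).} Layer $t<r$ has the channels $\varrho(\pm x_{i,u})$, where $i\in[C_0]$ and $u\in U_t$. Each arises from one channel of the previous layer by one Dirac filter, since $\varrho$ fixes non-negative numbers. This layer has at most $3C_0|U_t|$ weights.

Layer $r$ forms the channels
\begin{equation}\label{eq:first}
 b_j+\sum_{i,u}v_{j,i,u}\,x_{i,u}\qquad(j\in[N_1]),
\end{equation}
using $x_{i,u}=\varrho(x_{i,u'})*\delta_s-\varrho(-x_{i,u'})*\delta_s$. If $r=1$, it reads the input directly. This takes at most $2\|V_1\|_0+|S|$ weights, and the value of \eqref{eq:first} at the pixel $1$ is $V_1x$.

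The remaining layers apply $V_2,\dots,V_L$ at each pixel separately, using the filter $\delta_1$. They take at most $2\|V_\ell\|_0$ weights each. Hence $(R_\varrho(\Psi))_1=R_\varrho(\Phi)$, and \eqref{eq:norm} gives the error bound. Since $|S|\leq|U_r|$,
\[
 \Wc(\Psi)\leq2W(\Phi)+3C_0\sum_{t=1}^r|U_t|\leq2W(\Phi)+24\,m\kappa .
\]
The channel bound follows from $C_t=2C_0|U_t|$.

\emph{Case (b).} Let $\varrho'(z_0)\neq0$ and put $\psi(z)=z_0+(\varrho(z)-\varrho(z_0))/\varrho'(z_0)$. Then $\psi(z_0)=z_0$ and $\psi'(z_0)=1$, and the same holds for the iterates $\psi^{t}$.

Fix $\tau>0$. Layer $t<r$ has the channels $\varrho\big(\psi^{t-1}(z_0+\tau x_{i,u})\big)$, where $i\in[C_0]$ and $u\in U_t$. Since $\psi$ is an affine function of $\varrho$, each channel needs one coefficient, one bias and one Dirac filter. So the layer again has at most $3C_0|U_t|$ weights.

In layer $r$, use \eqref{eq:first} with $x_{i,u}$ replaced by
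\[
 \tau^{-1}\big(\psi^{r-1}(z_0+\tau x_{i,u})-z_0\big).
\]
This is an affine function of one shifted channel of layer $r-1$. A bias changes only if its row of $V_1$ is non-zero, so at most $2\|V_1\|_0+|S|$ weights are needed. The later layers are as before. As $\tau\to0$, the replacement converges to $x_{i,u}$ uniformly on $\Omega$. By continuity of $\varrho$, we get $(R_\varrho(\Psi))_1\to R_\varrho(\Phi)$ uniformly on $\Omega$. Since $\Omega$ has finite measure, \eqref{eq:norm} gives the claim for small $\tau$.
\end{proof}

The number of weights cannot be improved beyond an absolute constant, however many layers are allowed.

\begin{proposition}\label{prop:weights}
Let $\varrho$ be continuous and $W\geq m$. There is an FNN $\Phi$ with one layer and $W$ weights such that every local CNN $\Psi$ with $\|(R_\varrho(\Psi))_1-R_\varrho(\Phi)\|_{L^\infty([-1,1]^m)}<1$ satisfies
\[
 \Wc(\Psi)\geq W+m(\kappa-1)\geq\tfrac12(W+m\kappa).
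\]
\end{proposition}

\begin{rem*}
For $\Gr=\Z/n\Z$ and $S=\{-1,0,1\}$, we have $\kappa\geq\frac12\ln n$. Thus an FNN with $n$ weights can require $\frac12n\ln n$ CNN weights.
\end{rem*}

\begin{proof}
Let $\Phi$ output its $m$ inputs, followed by $W-m$ further copies of the first input. Let $\Psi$ have $D$ layers, and put $H=(R_\varrho(\Psi))_1$. The error bound implies $H(x)\neq H(-x)$ whenever $\|x\|_\infty=1$. In particular, $H$ depends on every pixel, so $D\geq r$.

Fix $1\leq j<r$, and let $c_j$ be the number of channels of layer $D-j$ whose row of $A$ is non-zero. The other channels of that layer are constant. The map $H$ factors through the values of these $c_j$ channels on $S^j$, that is, through a continuous map into $\R^{c_j|S^j|}$. If $c_j|S^j|<m$, the Borsuk--Ulam theorem gives $x$ with $\|x\|_\infty=1$ and $H(x)=H(-x)$. Hence layer $D-j$ has at least $m/|S^j|$ weights. The last layer has at least $W$ weights, because none of its $W$ channels is constant. Summing over the layers proves the claim.
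\end{proof}

In the converse direction, Remark~\ref{rem:asFNN} loses a factor $|\Gr||S|$. For filters of bounded size this is of the right order, even if the depth may change. To show this, we use the sawtooth functions
\[
 \zeta_w(t):=\min_{j\in\Z}|wt-2j|\qquad(t\in[0,1],\ w\in\mathbb{N}),
\]
extended by constants outside $[0,1]$. Each $\zeta_w$ is a linear combination of $w+1$ ReLUs, and $\zeta_w\circ\zeta_{w'}=\zeta_{ww'}$.

\begin{proposition}\label{prop:converse}
Let $\varrho$ be the ReLU, $C_0=1$ and $K\in\mathbb{N}$. On $[0,1]^\Gr$, the function $x\mapsto\sum_g\zeta_{2^K}(x(g))$ is computed by a local CNN with at most $6K+c(\Gr,S)$ weights. Every FNN that approximates it with uniform error less than $\frac12$ has at least $(K-1)|\Gr|$ weights.
\end{proposition}

\begin{proof}
On $[0,1]$ we have $\zeta_2(t)=2t_+-4(t-\frac12)_+$. Use $K$ pixelwise layers with two channels and at most six weights each, and apply Theorem~\ref{thm:main} to the final linear summation.

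An FNN with $W$ weights has at most $W$ non-constant hidden neurons. The signs of their inputs split $\R^\Gr$ into at most $2^W$ convex sets, on each of which the realisation is affine. The target attains its maximum $|\Gr|$ at $2^{(K-1)|\Gr|}$ points. On the segment between any two of them, it drops to $|\Gr|-1$ or below. So these points lie in different convex sets.
\end{proof}

\subsection{Zero padding}

With zero padding no equivariance is required, and the whole FNN can be transferred.

\begin{theorem}\label{thm:zero}
In the zero-padded setting there is $c=c(X,S)$ with the following property. Let $\varrho$ be the ReLU, let $\Omega\subset\R^m$ be bounded, and let $\Phi$ be an FNN with $L\geq2$ layers and outputs in $\R^{[N]\times X}$. Then there are local CNNs $\Psi$ and $\Psi'$ whose realisations equal $R_\varrho(\Phi)$ on $\Omega$, such that:
\begin{enumerate}
\item $\Psi$ has $D=\max\{\Delta,L+r-1,r+2\}$ layers, $\Wc(\Psi)\leq c\,(W(\Phi)+C_0)$ and $C(\Psi)\leq c\,N(\Phi)$;
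\item $\Psi'$ has $L+2r-1$ layers and $\Wc(\Psi')\leq2W(\Phi)+c\,(C_0+N)$.
\end{enumerate}
\end{theorem}

\begin{rem*}
The term $r+2$ matters only if $L=2$ and $\Delta\leq r+1$. For $3\times3$ filters this means $n\leq4$. In that case, our upper and lower bounds on the depth differ by one. The term cannot always be dropped, since signals of length three need three layers \cite[Theorem 1]{HK}.
\end{rem*}

\begin{proof}
Below, $c$ denotes constants that depend only on $X$ and $S$. Put $\tau_vx=x*\delta_{-v}$. Thus $(\tau_vx)(u)=x(u+v)$ if $u+v\in X$, and $(\tau_vx)(u)=0$ otherwise. As $X$ is a box, $\tau_v\tau_{v'}=\tau_{v+v'}$ whenever $v_iv'_i\geq0$ for all $i$. So each $\tau_v$ with $\|v\|_\infty\leq\sigma t$ is a product of $t$ shifts from $S$. Also, $\tau_v$ commutes with $\varrho$.

\emph{Step 1: collecting the input.} As in \cite{HLX}, we store all available shifts: layer $t<r$ has the channels $\varrho(\pm\tau_vx_i)$ with $\|v\|_\infty\leq\sigma t$. This costs at most $cC_0$ weights and channels. Call $z\in X$ \emph{central} if $\|z-u\|_\infty\leq\sigma r$ for all $u\in X$. In that case $x_i(u)=(\tau_{u-z}x_i)(z)$ for all $u$. So layer $r$ can form channels whose value at $z$ is $V_1x$, with at most $2\|V_1\|_0+|S|$ weights.

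For every $g\in X$ there is a central $z$ with $\dist(z,g)\leq\Delta-r$. Indeed, $z$ is central exactly if $n_i-\sigma r\leq z_i\leq1+\sigma r$ for all $i$. Since $2\sigma r\geq n-1$, this interval meets $[n_i]$. Its point nearest to $g_i$ differs from $g_i$ by at most $(n_i-1-\sigma r)_+\leq\sigma(\Delta-r)$.

\emph{Step 2: masks.} We claim that the functions $\tau_v\one$ with $\|v\|_\infty\leq\sigma r$ span $\R^X$. In one dimension, their span contains the indicator of $\{u\leq j\}$ for $j\geq n_i-\sigma r$ and for $j\leq\sigma r$. This covers all $j$, because $n_i\leq2\sigma r+1$. The general case follows by taking tensor products.

Let $t\geq r+1$. Create the channel $\one$ by a bias in layer $t-r$, and store its shifts in the following layers. By the claim, we can then add any fixed function on $X$ to any channel of layer $t$ before the activation. This costs $c$ auxiliary weights and channels, and $c$ weights for each channel so modified. In particular, we can add $M(\one_{\{u\}}-\one)$, where $M$ bounds the channel at all pixels for all inputs in $\Omega$. After the activation, the channel is unchanged at $u$ and vanishes elsewhere. We call this \emph{masking at $u$}.

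\emph{Step 3: proof of (1).} A hidden neuron with zero row and zero bias vanishes identically and can be ignored. There are at most $W(\Phi)$ others. Let $L'=D-r+1\geq3$. By inserting at most $\Delta$ identity layers before $V_L$, we may assume that $\Phi$ has $L'$ layers. This changes its size by a factor of at most $1+\Delta$.

Fix $g\in X$. Since $L'-1\geq\Delta-r$, there is a walk $\gamma_1,\dots,\gamma_{L'}=g$ in $X$, with steps in $S$, that starts at a central pixel. We build a separate copy of the hidden layers of $\Phi$ for this $g$. Its first layer is formed in CNN layer $r$, at $\gamma_1$, as in Step 1. For $2\leq\ell<L'$, CNN layer $r+\ell-1$ applies $V_\ell$ to the previous channels of the copy, shifted by $\tau_{\gamma_{\ell-1}-\gamma_\ell}$. By induction, these channels hold the $\ell$-th hidden layer of $\Phi$ at the pixel $\gamma_\ell$.

The last hidden layer has index $D-1\geq r+1$. There we mask the copy at $\gamma_{L'-1}$, and we add the channel $\one_{\{\gamma_{L'-1}\}}$. The output layer shifts these channels to $g$ and applies the $N$ rows of $V_{L'}$ that belong to $g$, taking their biases from the added channel. The result is $(R_\varrho(\Phi))_g$ at $g$ and zero elsewhere. Summing over all $g\in X$ in the output layer gives $R_\varrho(\Phi)$. There are $|X|$ copies, so the size bounds follow.

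\emph{Step 4: proof of (2).} Fix one central pixel $z$. Evaluate $\Phi$ at $z$ in layers $r,\dots,r+L-1$, using Step 1 and then pixelwise layers. In layer $r+L-1\geq r+1$, compute the positive and the negative part of each of the $N|X|$ outputs, and mask them at $z$. This takes at most $2W(\Phi)+c(C_0+N)$ weights. In $r$ further layers, shift each output from $z$ to its own pixel. The last of these layers also subtracts the negative parts and sums over the pixels. These layers take at most $cN$ weights.
\end{proof}

\subsection{Optimality of the depth}

We now treat both settings together. Let $\Omega=[-1,1]^m$, and number the input coordinates $x_1,\dots,x_m$. For $k\geq1$, put
\[
 \lambda_k=2^{-(r+1)k},\qquad I_k=[\lambda_k,2\lambda_k],\qquad
 h_k(t)=\lambda_k2^{-k-1}\,\zeta_{2^{k+1}}(t/\lambda_k-1).
\]
The function $h_k$ is supported in $I_k$ and consists of $2^k$ teeth with slopes $\pm1$. The intervals $I_k$ are disjoint and lie in $[0,\frac12]$. Hence $h=\sum_kh_k$ is $1$-Lipschitz. Define
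\[
 f(x)=h(x_1+\dots+x_m),\qquad f_k(x)=h_k(x_1+\dots+x_m).
\]
Let $F$ be the map with one output channel and $(F)_g=f$ for all $g\in X$. In the periodic setting it is equivariant.

We call $\varrho$ a \emph{spline} if it is continuous and piecewise polynomial with finitely many pieces, but not a polynomial. Examples are the ReLU, its powers, and the leaky ReLU.

\begin{theorem}\label{thm:depth}
Let $\varrho$ be a spline, $p\in(0,\infty]$ and $\alpha=1+(r+1)(1+1/p)$. All errors are measured in $L^p(\Omega)$, and the implied constants do not depend on $K$ and $W$, which tend to infinity.
\begin{enumerate}
\item Let $L\geq2$. The best error for $f$ among FNNs with $L$ layers is
\[
 \asymp K^{-\alpha(L-1)}\ \text{ with at most $K$ neurons},\qquad
 \asymp W^{-\alpha\lfloor L/2\rfloor}\ \text{ with at most $W$ weights}.
\]
\item Let $D\geq r+1$. The best error for $F$ among local CNNs with $D$ layers is
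\[
 \gtrsim K^{-\alpha(D-r)}\ \text{ with at most $K$ channels},\qquad
 \gtrsim W^{-\alpha\lfloor(D-r+1)/2\rfloor}\ \text{ with at most $W$ weights}.
\]
Both orders are attained in the periodic setting. With zero padding they are attained if $D\geq\max\{\Delta,r+2\}$.
\item If $D\leq r$ or $D<\Delta$, the error for $F$ of every local CNN with $D$ layers is at least a positive constant. This holds for every activation function.
\end{enumerate}
\end{theorem}

\begin{rem*}
1) For this target, a local CNN with $D$ layers is exactly as good as an FNN with $D-r+1$ layers. In terms of channels, matching the rate of an FNN with $L$ layers requires $D\geq\max\{\Delta,L+r-1\}$. Together with Theorems~\ref{thm:main} and~\ref{thm:zero}, this proves Theorem~\ref{thm:intro}.

2) Part (2) needs some restriction on $\varrho$. Maiorov and Pinkus \cite{MP} construct a smooth, strictly increasing activation function for which FNNs with three layers and a fixed size are dense in $C(\Omega)$. By Theorem~\ref{thm:main}, periodic local CNNs with $r+2$ layers and a fixed size then approximate $F$ arbitrarily well. For $L\geq3$, we leave open whether the depth is optimal for activation functions such as $\tanh$.
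\end{rem*}

Let $q\geq1$ bound the degrees of the pieces of $\varrho$. The first lemma is a version of the piece counts in \cite{Tel,GKNV}.

\begin{lemma}\label{lem:pieces}
Feed a vector of polynomials of degree at most $q_0$, defined on an interval, through $\ell\geq0$ hidden layers with the spline $\varrho$. Then the interval splits into $b_\ell$ subintervals on which all neurons are polynomials of degree at most $q_0q^\ell$, where, with $C=C(\varrho,\ell,q_0)$ and $K,W\geq1$,
\begin{itemize}
\item $b_\ell\leq CK^\ell$ if each layer has at most $K$ neurons of non-zero fan-in;
\item $b_\ell\leq CW^{\lceil\ell/2\rceil}$ if the layers have at most $W$ weights.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be $q_0q^\ell$ times the number of knots of $\varrho$. On an interval on which its input is a polynomial, a neuron creates at most $\mu$ breakpoints. A neuron of fan-in zero creates none. Thus $b_0=1$ and $b_j\leq(1+\mu K)b_{j-1}$, which is the first bound.

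For the second bound, $b_1\leq1+\mu W$. Let $j\geq2$, and consider one of the $b_{j-2}$ intervals. Each neuron of layer $j-1$ has at most $\mu$ breakpoints there. So a neuron of layer $j$ with fan-in $e\geq1$ creates at most $\mu(1+e\mu)\leq2\mu^2e$ new ones. Summing over the neurons gives $b_j\leq(1+\mu W+2\mu^2W)\,b_{j-2}$.
\end{proof}

The next lemma is the key step. Let $Y_0=[-\frac1{2m},\frac1{2m}]^{m-1}$. For $t\in\R$ and $y=(y_2,\dots,y_m)$, put
\[
 x(t,y)=(t-y_2-\dots-y_m,\;y_2,\dots,y_m).
\]
This change of variables preserves volume and maps $[0,\frac12]\times Y_0$ into $\Omega$. Moreover, $f(x(t,y))=h(t)$.

\begin{lemma}\label{lem:blind}
There is $C=C(\varrho,r,m)$ with the following property. Consider an $r$-blind FNN with at least $r$ layers and at most $K$ neurons of non-zero fan-in in each layer. Let $Y$ be the set of $y\in Y_0$ for which every neuron of layer $r-1$, evaluated at $x(t,y)$, is a polynomial in $t\in I_k$ of degree at most $q^{r-1}$. If $CK^r\lambda_k\leq1$, then $|Y|\geq\frac12|Y_0|$.
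\end{lemma}

\begin{proof}
For $r=1$, layer $0$ is the input and $Y=Y_0$. Let $r\geq2$, and let $\varphi$ be a neuron of layer $r-1$. Call $y$ \emph{bad} for $\varphi$ if $t\mapsto\varphi(x(t,y))$ is not a polynomial of degree at most $q^{r-1}$ on $I_k$. The bad set is open, because $\varphi$ is continuous and pointwise limits of such polynomials are again such polynomials.

By blindness, $\varphi$ is independent of some coordinate $x_i$. If $i=1$, then $\varphi(x(t,y))$ does not depend on $t$, and no $y$ is bad. If $i\geq2$, the points $x(t,y)$ and $x(0,y-te_i)$ differ only in the $i$-th coordinate. Hence
\[
 \varphi(x(t,y))=\varphi(x(0,y-te_i)).
\]
Fix all $y_j$ with $j\neq i$. By Lemma~\ref{lem:pieces}, the function $y_i\mapsto\varphi(x(0,y))$ has at most $C'K^{r-1}$ breakpoints on $\R$. The point $y$ can be bad only if $y_i-I_k$ contains one of them. This confines $y_i$ to a set of measure at most $C'K^{r-1}\lambda_k$.

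The cube $Y_0$ has side length $1/m$. By Fubini's theorem, the bad set has relative measure at most $mC'K^{r-1}\lambda_k$ in $Y_0$. Summing over the at most $K$ non-constant neurons proves the claim with $C=2mC'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
\emph{Step 1: few pieces force a large error.} Let $H:\R^m\to\R$ be continuous, and let $Y\subset Y_0$ be measurable with $|Y|\geq\frac12|Y_0|$. Suppose that for all $y\in Y$, the function $t\mapsto H(x(t,y))$ consists on $I_k$ of at most $2^{k-1}$ polynomial pieces of degree at most $q^{D-1}$. Then at least half of the $2^k$ teeth of $h_k$ contain no breakpoint in their interior.

The tooth $\zeta_2$ has positive distance in $L^p([0,1])$ from the finite-dimensional space of polynomials of degree at most $q^{D-1}$. The teeth of $h_k$ have height $\lambda_k2^{-k-1}$ and total length $\lambda_k$. Rescaling and integrating over $y\in Y$ gives
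\begin{equation}\label{eq:lower}
 \min\big\{\|f-H\|_{L^p(\Omega)},\,\|f_k-H\|_{L^p(\Omega)}\big\}\geq c\,\lambda_k2^{-k}\lambda_k^{1/p}=c\,2^{-\alpha k},
\end{equation}
with $c>0$ independent of $k$ and $H$.

\emph{Step 2: the lower bounds in (1) and (2).} Let $H$ be one output of an $r$-blind FNN with $D\geq r+1$ layers and at most $K$ neurons. Choose the least $k$ with $2^k\geq C_1K^{D-r}$, where $C_1$ is a large constant. Then $\lambda_k\leq(C_1K)^{-r-1}$, so Lemma~\ref{lem:blind} applies.

For $y\in Y$, apply Lemma~\ref{lem:pieces} on $I_k$ to the $D-r$ hidden layers $r,\dots,D-1$. It shows that $H(x(\cdot,y))$ has at most $CK^{D-r}\leq2^{k-1}$ pieces. By \eqref{eq:lower}, the error is $\gtrsim K^{-\alpha(D-r)}$.

If instead the network has at most $W$ weights, then Lemma~\ref{lem:blind} applies with $K=W$. We choose the least $k$ with $2^k\geq C_1W^{\lceil(D-r)/2\rceil}$ and use the second bound of Lemma~\ref{lem:pieces}. Since $\lceil(D-r)/2\rceil=\lfloor(D-r+1)/2\rfloor$, Remark~\ref{rem:asFNN} now gives the lower bounds in (2).

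For (1), take $Y=Y_0$ and apply Lemma~\ref{lem:pieces} to all $L-1$ hidden layers.

\emph{Step 3: the upper bounds for the ReLU.} Given $\nu\geq1$, write $2^{k+1}=w_1\cdots w_\nu$ with powers of two $w_i\leq2^{1+(k+1)/\nu}$. Then $\zeta_{2^{k+1}}=\zeta_{w_1}\circ\dots\circ\zeta_{w_\nu}$.

With $\nu=L-1$, this realises $f_k$ with $L$ layers and $O(2^{k/\nu})$ neurons. For the weights, take $\nu=\lfloor L/2\rfloor$. Between consecutive factors, insert a layer with a single neuron that holds the intermediate value in $[0,1]$. If $L$ is odd, append one more such layer. This realises $f_k$ with $L$ layers and $O(2^{k/\nu})$ weights.

Running these networks in parallel realises $f_1+\dots+f_k$ with size $O(2^{k/\nu})$. The remainder is bounded by $\lambda_k2^{-k}$, and its support in $\Omega$ has measure $O(\lambda_k)$. So its norm is $O(2^{-\alpha k})$. This proves the upper bounds in (1). Those in (2) follow from Theorems~\ref{thm:main} and~\ref{thm:zero}(1) with $L=D-r+1$.

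\emph{Step 4: the upper bounds for other splines.} Let $z_0$ be a knot at which the adjacent polynomials differ. Their difference at $z_0+t$ is $Q(t)=at^j+O(t^{j+1})$, with $a\neq0$ and, by continuity, $j\geq1$. For small $\theta>0$ and $|t|<\theta$,
\[
 \sum_{i=0}^{q+1}(-1)^i\binom{q+1}{i}\varrho(z_0+t-i\theta)=Q(t)\,\one_{t>0},
\]
because differences of order $q+1$ annihilate the polynomial to the left of $z_0$. Replace $t$ by $\tau t$, divide by $a\tau^j$, and let $\tau\to0$. This gives $t_+^j$, locally uniformly. The difference quotients of order $j-1$ of $t_+^j/j!$ converge uniformly to $t_+$.

Hence the ReLU is a locally uniform limit of sums $\sum_ic_i\varrho(a_it+b_i)$ with a bounded number of terms. Substitute such a sum for every non-vanishing hidden neuron or channel in Step 3. This preserves the depth and multiplies the size by a constant. It changes the realisation on $\Omega$ arbitrarily little.

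\emph{Step 5: proof of (3).} If $D\leq r$, each output is an affine combination of functions that are each independent of some coordinate. If $D<\Delta$, some output is itself independent of a coordinate. In both cases, this output $H$ is annihilated by $\partial=\partial_1\cdots\partial_m$, where $\partial_iH(x)=H(x)-H(x+\frac12e_i)$.

Let $\Omega'=\{x\in[-1,\frac12]^m:0<x_1+\dots+x_m<\frac12\}$. On $\Omega'$ we have $\partial f=f$, because $h$ vanishes on $[\frac12,\infty)$. Therefore
\[
 0<\|f\|_{L^p(\Omega')}=\|\partial(f-H)\|_{L^p(\Omega')}\leq C(m,p)\,\|f-H\|_{L^p(\Omega)}.
\]
The same argument applies to each $f_k$.
\end{proof}

In terms of weights, the rates in Theorem~\ref{thm:depth} do not distinguish an odd depth $L$ from $L-1$. By allowing several output channels, we obtain optimality for every $L$ also when only the weights are counted.

\begin{corollary}\label{cor:weightsonly}
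Let $\varrho$ be the ReLU, $L\geq2$, $p\in(0,\infty]$ and $c>0$. There are an FNN $\Phi$ with $L$ layers and $\eps>0$ such that every local CNN with at most $L+r-2$ layers, whose output at some pixel is within $\eps$ of $R_\varrho(\Phi)$ in $L^p(\Omega)$, has more than $c\,W(\Phi)$ weights.
\end{corollary}

\begin{proof}
Let $\nu=\lfloor L/2\rfloor$ and $w=\lceil2^{k/\nu}\rceil$, with $k$ large. Let $\Phi$ be the network of Step 3, which realises $f_k$ with $O(w)$ weights. If $L$ is odd, its last hidden layer has a single neuron. In that case we let $\Phi$ output $w$ copies of $f_k$, still with $O(w)$ weights.

Consider a local CNN with $D\leq L+r-2$ layers and at most $cW(\Phi)$ weights. As an FNN, it has $O(w)$ weights. If $D\leq r$, its error is bounded below by Step 5. Let $D\geq r+1$. Since $w^r\lambda_k\to0$, Lemma~\ref{lem:blind} applies for large $k$. Let $y\in Y$.

If $L$ is even, then $D-r\leq2\nu-2$, so the output has $O(w^{\nu-1})$ pieces on $I_k$. If $L$ is odd, one of the $w$ outputs at the given pixel has fan-in $O(1)$. The hidden layers $r,\dots,D-2$ number at most $2\nu-2$ and create $O(w^{\nu-1})$ pieces. The $O(1)$ neurons feeding the chosen output multiply this number by a constant. In both cases there are $o(2^k)$ pieces, and \eqref{eq:lower} gives a positive lower bound on the error.
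\end{proof}

\subsection{Equivalence of approximation rates}

In the periodic setting, let $\mathcal{C}$ be a class of measurable functions $\R^m\to\R^N$. Let $E^{\mathrm{FNN}}_L(W)$ be the worst-case $L^p(\Omega)$ error on $\mathcal{C}$ of FNNs with $L$ layers and at most $W$ weights. Define $E^{\mathrm{CNN}}_D(W)$ in the same way for local CNNs and the equivariant maps $F$ with $(F)_1\in\mathcal{C}$. For $\varrho$ and $\Omega$ as in Theorem~\ref{thm:main}, that theorem and Remark~\ref{rem:asFNN} give
\[
 E^{\mathrm{CNN}}_{L+r-1}(2W+24m\kappa)\leq|\Gr|^{1/p}E^{\mathrm{FNN}}_L(W),
 \qquad
 E^{\mathrm{FNN}}_D(|\Gr||S|W)\leq E^{\mathrm{CNN}}_D(W).
\]
Upper and lower bounds for FNNs thus carry over to CNNs with small filters, after a shift of the depth. Theorem~\ref{thm:zero} gives the corresponding statement for zero padding, for classes of arbitrary image-valued maps.

As an example, let $\beta,p\in(0,\infty)$, $\Omega=[-\frac12,\frac12]^m$ and $L_\beta=\lfloor(2+\lceil\log_2\beta\rceil_+)(11+\beta/m)\rfloor$. By \cite[Theorem 3.1]{PV18}, each function in the unit ball of $C^\beta(\Omega)$ is approximated in $L^p(\Omega)$, within any $\eps\in(0,\frac12)$, by a ReLU FNN with at most $L_\beta$ layers and $O(\eps^{-m/\beta})$ weights.

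\begin{proposition}
Let $F:\R^m\to\R^X$ satisfy $\|(F)_g\|_{C^\beta(\Omega)}\leq1$ for all $g\in X$. In the periodic setting, assume also that $F$ is equivariant. For each $\eps\in(0,\frac12)$ there is a local ReLU CNN $\Psi$ with at most $\max\{\Delta,L_\beta+r-1\}$ layers such that
\[
 \|F-R_\varrho(\Psi)\|_{L^p(\Omega)}\leq\eps
 \qquad\text{and}\qquad
 \Wc(\Psi)\leq c(X,S,C_0,\beta,p)\,\eps^{-m/\beta}.
\]
\end{proposition}

\begin{proof}
Approximate each $(F)_g$ within $|X|^{-1/p}\eps$. In the periodic setting, apply Theorem~\ref{thm:main} to the network for $g=1$. With zero padding, extend all $|X|$ networks to $L_\beta\geq3$ layers using $t=t_+-(-t)_+$, run them in parallel, and apply Theorem~\ref{thm:zero}(1).
\end{proof}

\end{document}
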